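\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\P{{\mathbf{P}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\CC{{\mathbb{C}}}
\def\LL{{\mathbb{L}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\cC{{\mathcal{C}}}
\def\cD{{\mathcal{D}}}
\def\cE{{\mathcal{E}}}
\def\cG{{\mathcal{G}}}
\def\cN{{\mathcal{N}}}
\def\cO{{\mathcal{O}}}
\def\cQ{{\mathcal{Q}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
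\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{$B$-sequences and negative Betti numbers of multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe, Terao and Wakefield defined the characteristic polynomial of a multiarrangement, and hence its Betti numbers, by the Solomon-Terao formula. It has been open whether these Betti numbers are always nonnegative. We show that they are not, even for multiarrangements over $\Q$ with multiplicities one and two. We also show that a Betti number of a Ziegler restriction can exceed that of the original arrangement by an arbitrarily large factor. The tools are a product formula for the images of Abe's $B$-sequences and a surjection theorem with coefficients in vector bundles.
\end{abstract}

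\section{Introduction}

Throughout, $\K$ is a field of characteristic zero. Let $S=\K[x_1,\ldots,x_\ell]$ be the coordinate ring of $V=\K^\ell$, and grade $\Der^p S:=\wedge^p \Der S$ by the degree of the polynomial coefficients. A \textbf{multiarrangement} $(\A,m)$ consists of a finite set $\A$ of linear hyperplanes in $V$ and a function $m:\A \rightarrow \Z_{>0}$. For $H \in \A$ we fix an equation $\alpha_H \in V^*$ and write $\iota_H:\Der^p S \rightarrow \Der^{p-1}S$ for the contraction with $d\alpha_H$.

\begin{define}[\cite{Z}, \cite{ATW}]
The \textbf{logarithmic derivation module of order $p$} of $(\A,m)$ is
$$
D^p(\A,m):=\{\theta \in \Der^p S \mid \iota_H \theta \in \alpha_H^{m(H)} \Der^{p-1}S\ \ (\forall H \in \A)\}.
$$
We put $D(\A,m):=D^1(\A,m)$, and omit $m$ when $m \equiv 1$. The \textbf{Solomon-Terao polynomial} of $(\A,m)$ is
$$
\Psi(\A,m;x,t):=\sum_{p=0}^\ell \Hilb(D^p(\A,m);x)(t(x-1)-1)^p.
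$$
\end{define}

This series is a polynomial. That is due to Solomon and Terao \cite{ST} for $m \equ 1$, and to Abe, Terao and Wakefield \cite{ATW} in general. So the following definition makes sense.

\begin{define}[\cite{ATW}]
The \textbf{Betti numbers} $b_i(\A,m)$ are defined by
$$
\psi(\A,m;t):=\Psi(\A,m;1,t)=\sum_{i=0}^\ell b_i(\A,m)(-t)^{\ell-i},
$$
and $\chi(\A,m;t):=(-1)^\ell \psi(\A,m;t)$ is the \textbf{characteristic polynomial}.
\end{define}

For $m \equiv 1$ this is the usual characteristic polynomial \cite{ST}, and over $\CC$ the numbers $b_i$ are the Betti numbers of the complement \cite{OS}. If $D(\A,m)$ is free, they are the elementary symmetric functions of the exponents \cite{ATW}. In both cases they are nonnegative.

Their main use is in freeness criteria. The \textbf{Ziegler restriction} $(\A^H,m^H)$ of an arrangement $\A$ onto $H \in \A$ consists of the intersections $L \cap H$ with $L \in \A \setminus \{H\}$, counted with repetition. Write
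$$
\frac{\chi(\A;t)}{t-1}=\sum_{i=0}^{\ell-1}(-1)^i b_i^0(\A)\,t^{\ell-1-i}.
$$
The criteria of Yoshinaga \cite{Y}, Schulze \cite{Sc}, and Abe and Yoshinaga \cite{AY} detect the freeness of $\A$ by comparing $b_i^0(\A)$ with $b_i(\A^H,m^H)$. In particular, $b_2^0(\A) \ge b_2(\A^H,m^H)$ always holds \cite{AY}. For higher $i$, the best result known to us assumes \textbf{tameness}: for all $p$, the module of logarithmic $p$-forms has projective dimension at most $p$.

\begin{theorem}[Theorem 1.1, \cite{A1}]
If both $\A$ and $(\A^H,m^H)$ are tame, then
$b_i^0(\A) \ge b_i(\A^H,m^H) \ge 0$ for all $i$.
\label{tame}
\end{theorem}

Over $\R$, the sum $\sum_i b_i^0(\A)$ counts the chambers of $\A$ on one side of $H$, so Theorem \ref{tame} also bounds the number of chambers from below. This leaves the following questions.

\begin{problem}[\cite{A1}, \S4 of \cite{A3}]
(1)\,\,Is $b_i(\A,m) \ge 0$ for every multiarrangement and every $i$?

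(2)\,\,Does the inequality $b_i^0(\A) \ge b_i(\A^H,m^H)$, or at least its sum over $i$, hold without tameness?
\label{prob}
\end{problem}

Abe records (1) as open in \cite{A3}, and names Theorem \ref{tame} as the only known case. Our main result answers it negatively.

\begin{theorem}[Negative Betti numbers]
For every $\ell \ge 1605$ there is a multiarrangement $(\A,m)$ in $\K^\ell$, defined over $\Q$, such that
$$
b_\ell(\A,m)<0 \quad \mbox{and} \quad \sum_{i=0}^\ell b_i(\A,m)<0.
$$
Exactly $124$ of its hyperplanes have multiplicity two, and all the others have multiplicity one.
\label{main}
\end{theorem}

In particular $\chi(\A,m;t)$ has a real root less than $-1$. We have not tried to minimize the constants. The answer to (2) is negative as well, and no constant factor repairs it.

\begin{theorem}
For every $C>0$ there are an essential arrangement $\A$ in some $\K^\ell$, defined over $\Q$, and $H \in \A$ such that
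$$
b_{\ell-1}(\A^H,m^H)>C\, b^0_{\ell-1}(\A) \quad \mbox{and} \quad
\sum_i b_i(\A^H,m^H)>C\sum_i b_i^0(\A).
$$
\label{Ziegler}
\end{theorem}

The method comes from Abe's paper \cite{A2}. There, the change of the Solomon-Terao polynomial under the deletion of a hyperplane is read off from the $B$-sequence, whose right exactness is deduced from local surjectivity and the vanishing of a first cohomology group. We use both steps, but at the place where right exactness fails.

Fix $H \in \A$. For $a \ge 1$, let $m_a$ be the multiplicity that equals $a$ at $H$ and agrees with $m$ elsewhere, and put
$$
\beta_a(\A):=\psi(\A,m_{a+1};t)-\psi(\A,m_a;t).
$$
Suppose that two multiarrangements $\A^{(1)},\A^{(2)}$ are written in sets of variables that share exactly one variable $z$, and that each contains the hyperplane $z=0$. Their \textbf{parallel connection} is defined by all their equations together. It contains a single hyperplane $H=\{z=0\}$, and the other hyperplanes keep their multiplicities. See \cite{FP} for the case $m \equiv 1$.

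\begin{theorem}[Product formula]
(1)\,\,For $a \gg 0$ the polynomial $\beta_a(\A)$ is independent of $a$. If we denote it by $\beta_\infty(\A)$, then for all $a \ge 1$,
$$
\psi(\A,m_a;t)=(a-t)\beta_\infty(\A)+\sum_{j \ge a}\big(\beta_\infty(\A)-\beta_j(\A)\big).
$$

(2)\,\,If $\A$ is the parallel connection of $\A^{(1)}$ and $\A^{(2)}$ along $H$, then
$\beta_a(\A)=\beta_a(\A^{(1)})\,\beta_a(\A^{(2)})$ for all $a \ge 1$.
\label{product}
\end{theorem}

Theorem \ref{product} needs no hypothesis on freeness or projective dimensions. It shows that two copies of $\A$ produce a negative value of $\psi$ once some $|\beta_a|$ is much larger than $|\beta_\infty|$. The next theorem supplies such an $\A$. In the variables $z_1,z_2,z_3,v,w$, with indices $i,j \in \{1,2,3\}$, put
\begin{equation}
F(v,w):=vw\prod_{i \neq j}(v-iz_j)\prod_{j}(w-z_j)\prod_{j}(v-jw).
\label{F}
\end{equation}
Also put $q(t):=t^2-14t+52$ and
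$$
e_k(t):=\sum_{0 \le 2j \le k} \binom{k}{2j}\frac{1}{j+1}\binom{2j}{j}(q(t)+2)^{k-2j}.
$$

\begin{theorem}
There are an arrangement $\B$ of $63$ planes over $\Q$ in the variables $z_1,z_2,z_3$, a plane $H_0 \in \B$, and a polynomial $\nu(t)=t^2-124t+\nu_0$ with $0 \le \nu_0 \le 7564$, with the following property. Let $\A_k$ be the arrangement in $\K^{2k+3}$ formed by $\B$ and the factors of $F(v_1,w_1),\ldots,F(v_k,w_k)$. Let $m_a$ equal $a$ at $H_0$, two on $\B \setminus \{H_0\}$, and one elsewhere. Then for all $k \ge 0$,
$$
\psi(\A_k,m_a;t)=
\begin{cases}
(a-t)\nu(t)q(t)^k & \mbox{if } a \ge 122,\\
(a-t)\nu(t)q(t)^k+e_k(t) & \mbox{if } a=121.
\end{cases}
$$
\label{family}
\end{theorem}

At $t=0$ the first term grows like $52^k$, whereas $e_k(0) \ge 54^k$. This gap is the source of Theorems \ref{main} and \ref{Ziegler}.

We proceed as follows. \S2 fixes notation and collects the facts we need. In \S3 we prove Theorem \ref{product} with the $B$-sequence. In \S4 we construct $\B$ and prove a surjection theorem for it. Theorems \ref{family}, \ref{main} and \ref{Ziegler} are proved in \S5, and \S6 contains examples and remaining questions.

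\section{Preliminaries}

Put $u:=t(x-1)-1$. For graded vector spaces $E^p$, we write $E^\bullet=\oplus_p E^p$ and
$$
\Psi(E^\bullet):=\sum_p \Hilb(E^p;x)u^p.
$$
This is multiplicative under tensor products over $\K$. We often use
\begin{equation}
\frac{1+ux^a}{1-x}=1+x+\cdots+x^{a-1}-tx^a,
\label{rankone}
\end{equation}
whose value at $x=1$ is $a-t$. Recall that the modules $D^p(\A,m)$ are reflexive, and that multiarrangements of rank at most two are free \cite{Z}.

\begin{theorem}[\cite{ATW}]
(1)\,\,If $D(\A,m)$ is free, then $D^p(\A,m)=\wedge^p D(\A,m)$.

(2)\,\,We have $b_0(\A,m)=1$, $b_1(\A,m)=\sum_H m(H)$ and $b_2(\A,m)=\sum_X d_1^Xd_2^X$. Here $X$ runs over the intersections of codimension two, and $(d_1^X,d_2^X)$ are the exponents of the rank two multiarrangement of hyperplanes containing $X$.
\label{ATWthm}
\end{theorem}

Let $T:=\K[z_1,z_2,z_3]$, $\fm:=(z_1,z_2,z_3)$ and $\P^2:=\mathrm{Proj}\,T$. For a vector bundle $\cE$ on $\P^2$, put $\Gamma_*(\cE):=\oplus_d H^0(\cE(d))$. The Laurent polynomial
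$$
h_\cE:=(1-x)^3\Hilb(\Gamma_*(\cE);x)
$$
represents the class of $\cE$ in the ring $K_0(\P^2)=\Z[x^{\pm1}]/(1-x)^3$. Hence
\begin{equation}
h_\cE(1)=\rank \cE, \qquad h_{\cE \otimes \cE'} \equiv h_\cE h_{\cE'} \pmod{(1-x)^3}.
\label{K0}
\end{equation}

Let $M$ be the cokernel of $(z_1,z_2,z_3):T[-1] \rightarrow T^3$. By the Koszul complex, $M[-2]$ is the kernel of $T[-1]^3 \rightarrow \fm$. The sheaf $\cQ:=\widetilde{M}$ is a bundle of rank two with determinant $\cO(1)$. From the resolution
$$
0 \rightarrow \cO(-1)^{\binom{j+1}{2}} \rightarrow \cO^{\binom{j+2}{2}} \rightarrow \Sym^j \cQ \rightarrow 0
$$
we get
\begin{equation}
H^0((\Sym^j\cQ)(d))=0\ \ (d<0), \qquad H^1((\Sym^j\cQ)(d))=0\ \ (d \ge -1).
\label{Sym}
\end{equation}
By the representation theory of $GL_2$, we have $(\Sym^j\cQ)^* \simeq (\Sym^j\cQ)(-j)$, and $\cQ^{\otimes j}$ is a direct sum of twists of symmetric powers of $\cQ$. The number of summands of rank one is zero for odd $j$, and is $\frac{1}{i+1}\binom{2i}{i}$ for $j=2i$.

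Finally, we need to lift derivations. The next lemma is a form of the mechanism behind the freeness of supersolvable arrangements, see \cite{JT}.

\begin{lemma}
Let $a_1,\ldots,a_r$ be distinct linear forms, one of which may be zero, in a polynomial ring $R$. Suppose that $\theta \in \Der R$ satisfies $\theta(a_i-a_j) \in (a_i-a_j)$ for all $i,j$. Then $\theta$ extends to $\widetilde{\theta} \in \Der R[y]$ with $\widetilde{\theta}(y-a_i) \in (y-a_i)$ for all $i$. The extension can be chosen so that $\theta \mapsto \widetilde{\theta}$ is $R$-linear and preserves degrees.
\label{lift}
\end{lemma}

\noindent
\textbf{Proof}.
Let $g(y)$ be the polynomial of degree less than $r$, over the fraction field of $R$, with $g(a_i)=\theta(a_i)$ for all $i$. If $g \in R[y]$, then $\widetilde{\theta}:=\theta+g\partial_y$ has the required properties. So it is enough to show that $g \in R_\fp[y]$ for each prime $\fp$ of height one.

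Divide the $a_i$ into classes modulo $\fp$. If a class has at least two elements, then $\fp=(\alpha)$ for a linear form $\alpha$ with $\theta(\alpha)=h\alpha$, $h \in R$. Within that class, $\theta(a_i)-\theta(a_j)=h(a_i-a_j)$. Thus every class has an interpolating polynomial in $R[y]$. The polynomials $\prod(y-a_i)$ of the different classes are pairwise comaximal in $R_\fp[y]$. By the Chinese remainder theorem, some element of $R_\fp[y]$ interpolates at all the $a_i$. Its remainder modulo $\prod_{i=1}^r(y-a_i)$ is $g$. \owari

\section{$B$-sequences of parallel connections}

Fix $H=\{z=0\} \in \A$, and choose coordinates with $S=\overline{S}[z]$. For $\theta \in D^p(\A,m_a)$, let $\overline{\partial}(\theta) \in \Der^{p-1}\overline{S}$ be the reduction of $\iota_H\theta/z^a$ modulo $z$. Denote the image of $\overline{\partial}$ by $I_a^{p-1}(\A)$. By definition there is an exact sequence
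\begin{equation}
0 \rightarrow D^p(\A,m_{a+1}) \rightarrow D^p(\A,m_a) \stackrel{\overline{\partial}}{\rightarrow} I_a^{p-1}(\A)[-a] \rightarrow 0.
\label{Bseq}
\end{equation}
This is the $B$-sequence of \cite{A2}, in the form given for multiarrangements in \cite{A3}, with the last term replaced by the image. It gives
$$
\Psi(\A,m_a;x,t)-\Psi(\A,m_{a+1};x,t)=ux^a\Psi(I_a^\bullet(\A)).
$$
Hence $\Psi(I_a^\bullet(\A))$ is regular at $x=1$, and
\begin{equation}
\beta_a(\A)=\Psi(I_a^\bullet(\A))|_{x=1}.
\label{beta}
\end{equation}

Let $D_H^p:=\{\theta \in D^p(\A,m_a) \mid \iota_H\theta=0\}$, which does not depend on $a$. Contractions anticommute, and $z$ is prime to the equations of the other hyperplanes. Therefore
\begin{equation}
\iota_H\theta/z^a \in D_H^{p-1} \quad \mbox{for all } \theta \in D^p(\A,m_a).
\label{DH}
\end{equation}

\begin{prop}
If $\A$ is the parallel connection of $\A^{(1)}$ and $\A^{(2)}$ along $H$, then $I_a^\bullet(\A)=I_a^\bullet(\A^{(1)}) \otimes_\K I_a^\bullet(\A^{(2)})$.
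\label{image}
\end{prop}

\noindent
\textbf{Proof}.
Write $\overline{S}=\overline{S}_1 \otimes \overline{S}_2$, where $\overline{S}_i[z]$ is the coordinate ring for $\A^{(i)}$. The conditions imposed by $\A^{(1)}$ alone define $D^\bullet(\A^{(1)},m_a) \otimes \Der^\bullet \overline{S}_2$. So
$$
I_a^\bullet(\A) \subset I_a^\bullet(\A^{(1)}) \otimes \Der^\bullet \overline{S}_2.
$$
Likewise $I_a^\bullet(\A) \subset \Der^\bullet \overline{S}_1 \otimes I_a^\bullet(\A^{(2)})$. Intersecting these two subspaces gives one inclusion.

Conversely, take $\theta_i \in D^{p_i+1}(\A^{(i)},m_a)$ for $i=1,2$. Write $\theta_i=z^a\partial_z \wedge \varphi_i+\zeta_i$, where $\varphi_i$ and $\zeta_i$ do not involve $\partial_z$. Define
$$
\theta:=\theta_1 \wedge \varphi_2+(-1)^{p_1}\varphi_1 \wedge \zeta_2
=(-1)^{p_1}\varphi_1 \wedge \theta_2+\zeta_1 \wedge \varphi_2.
$$
Let $L \in \A^{(1)} \setminus \{H\}$. Then $\iota_L$ kills $\varphi_2$ and $\zeta_2$. Moreover $\alpha_L^{m(L)}$ divides $\iota_L\theta_1$, and it divides $\iota_L\varphi_1$ by (\ref{DH}). So the first expression shows that $\theta$ satisfies the condition at $L$. The second expression treats $\A^{(2)} \setminus \{H\}$ in the same way. Finally $\iota_H\theta=z^a\varphi_1 \wedge \varphi_2$. Thus $\theta \in D^\bullet(\A,m_a)$ and $\overline{\partial}(\theta)=\overline{\partial}(\theta_1) \otimes \overline{\partial}(\theta_2)$. \owari
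\medskip

\noindent
\textbf{Proof of Theorem \ref{product}}.
Part (2) follows from (\ref{beta}) and Proposition \ref{image}.

For (1) we use a splitting of the kind known for heavy hyperplanes, cf.\ \cite{AK}. Let $\A':=\A \setminus \{H\}$, and let $J$ be the ideal $\{\theta(z) \mid \theta \in D(\A',m)\}$. Take a point $y \notin H$ over the algebraic closure of $\K$. Let $X$ be the intersection of the members of $\A'$ through $y$, with $X=V$ if there are none. Choose a constant derivation $\xi$ tangent to $X$ with $\xi(z)=1$. Then
$$
\Big(\prod_{L \in \A',\ y \notin L}\alpha_L^{m(L)}\Big)\xi \in D(\A',m),
$$
so $y$ is not a zero of $J$. By the Nullstellensatz, for $a \gg 0$ there is a homogeneous $\theta_0 \in D(\A,m_a)$ with $\theta_0(z)=z^a$. By (\ref{DH}),
$$
D^p(\A,m_a)=D_H^p \oplus (\theta_0 \wedge D_H^{p-1}),
$$
and so $\Psi(\A,m_a;x,t)=(1+ux^a)\Psi(D_H^\bullet)$.

By (\ref{rankone}), $(1-x)\Psi(D_H^\bullet)$ is regular at $x=1$. Let $\beta_\infty$ be its value there. Then $\psi(\A,m_a;t)=(a-t)\beta_\infty$ and $\beta_a(\A)=\beta_\infty$ for $a \gg 0$. The formula for all $a$ follows by descending induction. \owari

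\section{A surjection theorem with coefficients}

In this section $\B_0$ is any nonempty arrangement over $\Q$ in $\K^3$, with coordinate ring $T$. Choose a general rational basis $\eta,y_1,y_2$ of the linear forms. Then each $H \in \B_0$ has an equation
$$
\alpha_H=y_2-p_Hy_1-q_H\eta,
$$
and the slopes $p_H$ are nonzero and pairwise distinct. For $r,s \in \Q$, to be chosen below, put
$$
H_0:\eta=0, \qquad H_1:y_1=r\eta, \qquad H_2:y_2=s\eta.
$$
Let $\B':=\B_0 \cup \{H_1,H_2\}$ and $\B:=\B' \cup \{H_0\}$. In $\P^2$, no two lines of $\B'$ meet on $H_0$. Let $m_a$ equal $a$ at $H_0$ and two on $\B'$, and put
$$
n:=2|\B'|, \qquad c:=n-3.
$$

\begin{lemma}
We can choose $r$ and $s$ so that no $\theta \in D(\B,m_c)$ satisfies $\theta(\eta)=\eta^c$.
\label{choice}
\end{lemma}

\noindent
\textbf{Proof}.
We work in the chart $\eta=1$. Put $\lambda_H(y_1):=p_Hy_1+q_H$ for $H \in \B_0$, and $\lambda_{H_2}:=s$. Below $H$ runs over $\B_0 \cup \{H_2\}$ unless stated otherwise. Take $r$ and $s$ so that the numbers $\lambda_H(r)$ are pairwise distinct. Let
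$$
G:=\prod_H (y_2-\lambda_H(y_1))^2, \qquad
\rho_H(y_1):=\Res_{y_2=\lambda_H(y_1)} \frac{dy_2}{G}.
$$
The polynomial $G$ is monic of degree $n-2$ in $y_2$, and $\sum_H\rho_H=0$.

Suppose that $\theta$ exists. We may assume that it is homogeneous of degree $c$. Let $g_i$ be the value of $\theta(y_i)$ at $\eta=1$. The condition at $H_1$ says that $g_1 \equiv r$ modulo $(y_1-r)^2$. Hence the condition at $H$ gives
$$
g_2-\lambda_H(r) \in \big((y_1-r)^2,\ (y_2-\lambda_H(y_1))^2\big).
$$
So, in the local ring at $y_1=r$, the residue of $g_2\,dy_2/G$ at $y_2=\lambda_H(y_1)$ is congruent to $\lambda_H(r)\rho_H(y_1)$ modulo $(y_1-r)^2$. Since $g_2$ has total degree at most $n-3$, the sum of these residues is the coefficient of $y_2^{n-3}$ in $g_2$, and it is a constant. Differentiating at $y_1=r$ gives $\sum_H\lambda_H(r)\rho_H'(r)=0$. Since $\sum_H\rho_H=0$, this is equivalent to
\begin{equation}
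\sum_{H \in \B_0}(\lambda_H(r)-s)\rho_H'(r)=0.
\label{Phi}
\end{equation}

Now fix $r$ and regard the left-hand side as a rational function of $s$. For $H \in \B_0$,
$$
\rho_H=-2A_H(\lambda_H-s)^{-3}+C_H(\lambda_H-s)^{-2}, \qquad
A_H:=\prod_{L \in \B_0 \setminus \{H\}}(\lambda_H-\lambda_L)^{-2},
$$
where $C_H(y_1)$ is independent of $s$ and regular at $r$. So the summand for $H$ in (\ref{Phi}) has a pole at $s=\lambda_H(r)$, with leading term $6p_HA_H(r)(\lambda_H(r)-s)^{-3} \neq 0$. The other summands are regular there. Hence (\ref{Phi}) fails for all but finitely many $s$. \owari
\medskip

Fix such $r$ and $s$. Let $\cD_a$ be the sheaf on $\P^2$ associated with $D(\B,m_a)$. It is a vector bundle with determinant $\cO(-n-a)$. By reflexivity and Theorem \ref{ATWthm} (1), applied locally, we have $D^p(\B,m_a)=\Gamma_*(\wedge^p\cD_a)$.

The map $\theta \mapsto \theta(\eta)/\eta^a$ is a surjection $\cD_a \rightarrow \cO(-a)$. Indeed, no two lines of $\B'$ meet on $H_0$. So at each point there is a constant derivation $\xi$ with $\xi(\eta)=1$ that is tangent to all members of $\B'$ through that point, and $\eta^a\xi$ is a local preimage of the generator. The kernel
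$$
\cN=\ker\Big(\cO\partial_{y_1} \oplus \cO\partial_{y_2} \longrightarrow \bigoplus_{H \in \B'}\cO/\alpha_H^2\Big)
$$
is a bundle of rank two, independent of $a$, with $\wedge^2\cN \simeq \cO(-n)$. Thus $\iota_{H_0}/\eta^a$ gives exact sequences of bundles
\begin{equation}
0 \rightarrow \wedge^p\cN \rightarrow \wedge^p\cD_a \rightarrow (\wedge^{p-1}\cN)(-a) \rightarrow 0.
\label{sheafseq}
\end{equation}
Modulo $\eta$, the last map is the map $\overline{\partial}$ of the $B$-sequence. As in Theorem 3.2 of \cite{A2}, we pass from local to global surjectivity by a vanishing of $H^1$.

\begin{theorem}[Surjection theorem with coefficients]
Let $a \ge c$, $j \ge 0$, $1 \le p \le 3$ and $\cE:=\Sym^j\cQ$. The map
$$
\Gamma_*(\wedge^p\cD_a \otimes \cE) \longrightarrow \Gamma_*((\wedge^{p-1}\cN)(-a) \otimes \cE)
$$
is surjective unless $(a,j,p)=(c,0,1)$. In that case its cokernel is $\K[-c]$.
\label{surj}
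\end{theorem}

\noindent
\textbf{Proof}.
We first show that
\begin{equation}
H^1(\cN \otimes \cE(c+d))=0 \quad \mbox{if } d \ge 0 \mbox{ and } (j,d) \neq (0,0).
\label{van}
\end{equation}
Put $\cG:=\cE(d)^* \simeq \cE(-j-d)$. Since $\cN^* \simeq \cN(n)$, Serre duality turns (\ref{van}) into $H^1(\cN \otimes \cG)=0$.

By (\ref{Sym}) we have $H^0(\cG)=0$ and $H^1(\cG(-2)) \simeq H^1(\cE(d-1))^*=0$. Hence, for each $H \in \B'$, we have $H^0(\cG/\alpha_H^2)=0$, and $H^1(\cG) \rightarrow H^1(\cG/\alpha_H^2)$ is injective. By the first fact, the subsheaf $(\cO^2/\cN) \otimes \cG$ of $\oplus_H\cG/\alpha_H^2$ has no nonzero section. So $H^1(\cN \otimes \cG)$ embeds into the kernel of the composite
$$
H^1(\cG)^2 \longrightarrow \bigoplus_{H \in \B'}H^1(\cG) \longrightarrow \bigoplus_{H \in \B'}H^1(\cG/\alpha_H^2).
$$
The first arrow is injective, because its components at $H_1$ and $H_2$ are the two projections. The second arrow is injective as well. This proves (\ref{van}).

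If $a>c$, then $H^1(\cN(a))=0$ by (\ref{van}). So $\cD_a \simeq \cN \oplus \cO(-a)$, and all the sequences (\ref{sheafseq}) split. Let $a=c$. We examine the connecting maps in degree $c+d$.

For $p=3$ the kernel in (\ref{sheafseq}) is zero. For $p=2$ the connecting map is
$$
H^0(\cN \otimes \cE(d)) \longrightarrow H^1(\cE(d-3)).
$$
The conditions at $H_1$ and $H_2$ embed $\cN$ into $\cO(-2)^2$. By (\ref{Sym}), the source is zero for $d \le 1$ and the target is zero for $d \ge 2$. For $p=1$ the connecting map is
$$
H^0(\cE(d)) \longrightarrow H^1(\cN \otimes \cE(c+d)).
$$
By (\ref{Sym}) and (\ref{van}) it vanishes unless $j=d=0$. In that case its source is $\K$, and it is injective by Lemma \ref{choice}. \owari

\begin{cor}
There is a polynomial $\nu(t)=t^2-nt+\nu_0$, with $0 \le \nu_0 \le 4\binom{|\B'|}{2}$, such that the following holds. Let $\cE$ be a finite direct sum of twists of symmetric powers of $\cQ$, of which exactly $e$ have rank one. Then $\Psi(\Gamma_*(\wedge^\bullet\cD_a \otimes \cE))$ is regular at $x=1$ for $a \ge c$, and its value there is
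$$
\begin{cases}
(a-t)\nu(t)\rank\cE & \mbox{if } a>c,\\
(a-t)\nu(t)\rank\cE+e & \mbox{if } a=c.
\end{cases}
$$
\label{value}
\end{cor}

\noindent
\textbf{Proof}.
A twist multiplies $\Psi$ by a power of $x$, so we may assume that $\cE=\Sym^j\cQ$. Put $Y(\cE):=(1-x)\Psi(\Gamma_*(\wedge^\bullet\cN \otimes \cE))$. By Theorem \ref{surj},
$$
\Psi(\Gamma_*(\wedge^\bullet\cD_a \otimes \cE))=\frac{1+ux^a}{1-x}\,Y(\cE)-\varepsilon ux^c,
$$
where $\varepsilon=1$ if $(a,j)=(c,0)$, and $\varepsilon=0$ otherwise.

The case $\cE=\cO$, $a>c$ shows that $Y(\cO)$ is regular at $x=1$, and that its value $\nu(t)$ satisfies $\psi(\B,m_a;t)=(a-t)\nu(t)$. By (\ref{K0}), the difference $Y(\cE)-h_\cE Y(\cO)$ is $(1-x)$ times a Laurent polynomial in $x$. So $Y(\cE)$ takes the value $\nu(t)\rank\cE$ at $x=1$, which gives the formula.

Now compare $\psi(\B,m_a;t)=(a-t)\nu(t)$ with Theorem \ref{ATWthm} (2). The intersection points on $H_0$ contribute $an$ to $b_2$. Hence $\nu(t)=t^2-nt+\nu_0$, where $\nu_0=\sum_X d_1^Xd_2^X$ is summed over the intersection points of $\B'$. If $X$ lies on $\mu \ge 2$ lines, then $d_1^X+d_2^X=2\mu$, and so $0 \le d_1^Xd_2^X \le \mu^2 \le 4\binom{\mu}{2}$. Summing over $X$ gives the bound. \owari

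\section{Proof of main results}

Let $\Lambda:=\{i/i' \mid i,i' \in \{1,2,3\}\}$. From now on $\B_0$ consists of the planes
$$
z_j=0, \qquad \lambda z_j=\lambda' z_{j'} \quad (j<j',\ \lambda,\lambda' \in \Lambda).
$$
The ratios $\lambda/\lambda'$ are the $19$ numbers $2^i3^{i'}$ with $|i|,|i'|,|i+i'| \le 2$. So $|\B_0|=3+3 \cdot 19=60$. Let $\B$ and $\nu(t)$ be as in \S4. Then
$$
|\B|=63, \qquad n=124, \qquad c=121, \qquad \nu_0 \le 4\binom{62}{2}=7564.
$$

We first study one copy of (\ref{F}). Put $R:=T[v,w]$, and let $P^\bullet$ be the exterior algebra of $R\partial_v \oplus R\partial_w$. Let $N^\bullet \subset P^\bullet$ consist of those $\varphi$ with $\iota_H\varphi \in \alpha_HP^\bullet$ for each of the $14$ factors $\alpha_H$ of $F(v,w)$. The point of (\ref{F}) is that $N^\bullet$, as a $T$-module, is free up to one summand $M$, and that this summand has odd order.

\begin{lemma}
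There are graded vector spaces $U^0,U^1,U^2$ and isomorphisms of graded $T$-modules
$$
N^0 \simeq T \otimes U^0, \qquad N^1 \simeq (T \otimes U^1) \oplus M[-10], \qquad N^2 \simeq T \otimes U^2.
$$
Moreover $\Psi(U^\bullet)$ is a polynomial, and $\Psi(U^\bullet)|_{x=1}=q(t)+2$.
\label{fiber}
\end{lemma}

\noindent
\textbf{Proof}.
We have $N^0=R$ and $N^2=RF\,\partial_v \wedge \partial_w \simeq R[-14]$. For $N^1$ we use syzygies of three polynomials, as is usual for triangular arrangements, cf.\ \cite{MV}. Put
$$
F_1:=\prod_{i \neq j}(v-iz_j), \qquad F_2:=\prod_j(w-z_j), \qquad F_3:=\prod_j(v-jw).
$$
The elements of $N^1$ are the derivations $vF_1h\,\partial_v+wF_2h'\,\partial_w$ with $F_1h-F_2h' \in (F_3)$. Sending such a derivation to $h$ gives an exact sequence of $R$-modules
\begin{equation}
0 \rightarrow R[-7] \rightarrow N^1 \rightarrow J[-7] \rightarrow 0, \qquad J:=(F_2,F_3):F_1.
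\label{Serre}
\end{equation}

The ring $R/(F_2,F_3)$ is free of rank nine over $T$. Over the fraction field of $T$ it defines the nine distinct points $(v,w)=(iz_j,z_j)$. So $(F_2,F_3)$ consists of the polynomials vanishing at these points. Since $F_1$ vanishes exactly at those with $i \neq j$, the ideal $J$ is the kernel of
$$
\pi:R \rightarrow T^3=\bigoplus_jT\epsilon_j, \qquad \pi(f):=\sum_jf(jz_j,z_j)\epsilon_j.
$$

Let $W \subset R$ be the free $T$-module with basis $v,w,v^2,vw,w^2$. By the Vandermonde determinant, the images of $v^2,vw,w^2$ have the same $\K$-span as the three elements $z_j^2\epsilon_j$. So $\pi(W)$ contains the image of every monomial in $v,w$ of degree at least three. Hence
$$
J \simeq (J \cap (T \oplus W)) \oplus \bigoplus_{d \ge 3}T[-d]^{d+1}.
$$

In the basis $z_j\epsilon_j$ of $\oplus_jTz_j\epsilon_j$, we have $\pi(w)=(1,1,1)$ and $\pi(v)=(1,2,3)$. The map $(h_j) \mapsto h_1-2h_2+h_3$ identifies the quotient by these two vectors with $T[-1]$, and it sends the elements $z_j^2\epsilon_j$ to $z_1,-2z_2,z_3$. Hence $J \cap W \simeq M[-3]$. For $f \in T$, we have $\pi(f) \in \pi(W)$ if and only if $z_1z_2z_3$ divides $f$. So $(J \cap (T \oplus W))/(J \cap W) \simeq T[-3]$, and
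\begin{equation}
J \simeq M[-3] \oplus T[-3] \oplus \bigoplus_{d \ge 3}T[-d]^{d+1}.
\label{J}
\end{equation}

We claim that (\ref{Serre}) splits over $T$. By (\ref{J}), the local cohomology $H^2_\fm(J)$ is one-dimensional, so $v$ kills it. On the other hand, $v$ is injective on $H^3_\fm(R)=H^3_\fm(T)[v,w]$. Thus the connecting map $H^2_\fm(J) \rightarrow H^3_\fm(R)$, being $R$-linear, is zero. Over the summand $M$ of $J$, and up to a shift, the extension (\ref{Serre}) is the pushout of $0 \rightarrow T \rightarrow T^3 \rightarrow M \rightarrow 0$ along a map $1 \mapsto f \in R$. Its connecting map sends a generator to the class of $f/(z_1z_2z_3)$. This class is zero only if $f \in \fm R$. Then the map $1 \mapsto f$ extends to $T^3$, and the claim follows.

This proves the decomposition, with
$$
\Psi(U^\bullet)=\Big(\frac{1+ux^7}{1-x}\Big)^2+ux^7(x^3-1-2x-3x^2).
$$
By (\ref{rankone}), the value at $x=1$ is $(7-t)^2+5=q(t)+2$. \owari
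\medskip

Let $\LL$ be the fraction field of $T$. For a $T$-module $E$, let $E^\sharp \subset E \otimes \LL$ be the intersection of the images of the localizations $E_\fp$ at all primes of height one. This operation commutes with direct sums, and it is the double dual when $E$ is finitely generated.

\begin{prop}
For $a \ge 1$ there is an isomorphism of $T$-modules
$$
D^\bullet(\A_k,m_a) \simeq \big(D^\bullet(\B,m_a) \otimes_T (N^\bullet)^{\otimes_T k}\big)^\sharp
$$
that preserves both the degree and the order.
\label{decomp}
\end{prop}

\noindent
\textbf{Proof}.
Let $\theta \in D(\B,m_a) \subset D(\B_0)$. Apply Lemma \ref{lift} to the variable $w$ and the forms $0$ and $\lambda z_j$ $(\lambda \in \Lambda)$, whose differences define planes of $\B_0$. Apply it again to the variable $v$ and the forms $0$, $iw$ and $iz_j$ $(1 \le i,j \le 3)$. Their differences are multiples of $w$, of some $w-\lambda z_j$, or of an equation of $\B_0$, so this is allowed. The result is tangent to all factors of $F(v,w)$. Doing this for each pair $(v_r,w_r)$, we obtain a $T$-linear map
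$$
D(\B,m_a) \rightarrow D(\A_k,m_a), \qquad \theta \mapsto \widetilde{\theta},
$$
that preserves degrees and satisfies $\widetilde{\theta}|_T=\theta$.

Let $S$ be the coordinate ring of $\K^{2k+3}$, and let $P_k:=(P^\bullet)^{\otimes_Tk}$, so that $\Der^\bullet S=\Der^\bullet T \otimes_T P_k$. The rule
$$
(\theta_1 \wedge \cdots \wedge \theta_p) \otimes \varphi \mapsto \widetilde{\theta}_1 \wedge \cdots \wedge \widetilde{\theta}_p \wedge \varphi
$$
defines an automorphism $\Sigma$ of $\Der^\bullet S \otimes_T \LL$ that preserves the order, and the degree of homogeneous elements.

The module $D^\bullet(\A_k,m_a)$ is the kernel of a map from the free $T$-module $\Der^\bullet S$ to a direct sum of copies of $T$ and of $T/\alpha_H^{m_a(H)}$, $H \in \B$. So it is the intersection of its localizations at the height one primes $\fp$ of $T$. It is therefore enough to prove, for each such $\fp$, that
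\begin{equation}
D^\bullet(\A_k,m_a)_\fp=\Sigma\big(D^\bullet(\B,m_a)_\fp \otimes (N^\bullet_\fp)^{\otimes k}\big).
\label{local}
\end{equation}

At most one equation of $\B$ lies in $\fp$. So $D^\bullet(\B,m_a)_\fp$ is the exterior algebra on a basis $\theta_1,\theta_2,\theta_3$ of $D(\B,m_a)_\fp$. The conditions imposed by $\B$ on $(\Der^\bullet S)_\fp$ define the exterior algebra on the $\theta_i$, $\partial_{v_r}$ and $\partial_{w_r}$. Replacing $\theta_i$ by $\widetilde{\theta}_i$ is a triangular change of basis. Hence the elements of this algebra have unique expressions
$$
\theta=\sum_{I \subset \{1,2,3\}}\widetilde{\theta}_I \wedge \varphi_I, \qquad
\widetilde{\theta}_I:=\wedge_{i \in I}\widetilde{\theta}_i, \quad \varphi_I \in (P_k)_\fp.
$$

Let $H \in \A_k \setminus \B$. Modulo $\alpha_H$ we have $\iota_H\theta \equiv \sum_I\pm\widetilde{\theta}_I \wedge \iota_H\varphi_I$. Since $S/\alpha_H$ is free over $T$, divisibility by $\alpha_H$ can be tested over $\LL$, where $\Sigma$ is invertible. So $\theta$ satisfies the condition at $H$ if and only if every $\varphi_I$ does.

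The conditions from the $r$-th copy of $F$ define the submodule $P^\bullet_\fp \otimes \cdots \otimes N^\bullet_\fp \otimes \cdots \otimes P^\bullet_\fp$, with $N^\bullet_\fp$ in the $r$-th place. The quotient $P^\bullet/N^\bullet$ embeds into $\oplus_HP^\bullet/\alpha_H$, so it becomes flat over the discrete valuation ring $T_\fp$. Hence these $k$ submodules intersect in $(N^\bullet_\fp)^{\otimes k}$, which proves (\ref{local}). \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{family}}.
Insert Lemma \ref{fiber} into Proposition \ref{decomp}. Since
$$
(D^p(\B,m_a) \otimes M^{\otimes j})^\sharp=\Gamma_*(\wedge^p\cD_a \otimes \cQ^{\otimes j}),
$$
we obtain
$$
\Psi(\A_k,m_a;x,t)=\sum_{j=0}^k\binom{k}{j}\Psi(U^\bullet)^{k-j}(ux^{10})^j\,\Psi(\Gamma_*(\wedge^\bullet\cD_a \otimes \cQ^{\otimes j})).
$$
Put $x=1$ and apply Corollary \ref{value}. The terms involving $\rank\cQ^{\otimes j}=2^j$ add up to
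$$
(a-t)\nu(t)\sum_j\binom{k}{j}(q(t)+2)^{k-j}(-2)^j=(a-t)\nu(t)q(t)^k.
$$
For $a=c=121$ the summands of rank one of $\cQ^{\otimes j}$ contribute as well. They occur only for even $j$, and their total contribution is $e_k(t)$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}.
Put $\gamma:=\nu(t)q(t)^k$. By Theorem \ref{family}, with respect to $H_0$ we have
$$
\beta_{121}(\A_k)=\gamma-e_k, \qquad \beta_a(\A_k)=\gamma \quad (a \ge 122).
$$
Let $\cC_k$ be the parallel connection of two copies of $\A_k$ along $H_0$, and give $H_0$ multiplicity one. This is a multiarrangement in $\K^{4k+5}$. It has $124$ hyperplanes of multiplicity two, and the others have multiplicity one. By Theorem \ref{product}, for real $t$,
\begin{align*}
\psi(\cC_k,m_1;t)&=(1-t)\gamma^2+\sum_{a=1}^{121}\big(\gamma^2-\beta_a(\A_k)^2\big)\\
&\le (122-t)\gamma^2-(e_k-\gamma)^2.
\end{align*}

Let $k=400$ and $t \in \{0,-1\}$. Then $0 \le \nu(t) \le 7689$ and $0<q(t) \le 67$. Since $\log(69/67)>1/34$,
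$$
\frac{e_k(t)}{q(t)^k} \ge \Big(\frac{69}{67}\Big)^{400}>e^{400/34}>10^5>13\,\nu(t).
$$
So $e_k-\gamma>12\gamma \ge 0$. As $122-t<144$, we conclude that $\psi(\cC_{400},m_1;t)<0$. The values at $t=0$ and $t=-1$ are the top Betti number and the sum of the Betti numbers. This proves the theorem for $\ell=1605$.

Adding a new variable together with its coordinate hyperplane multiplies $\psi$ by $1-t$, by (\ref{rankone}). This gives every larger $\ell$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{Ziegler}}.
Introduce a variable $z_0$. Let $\widetilde{\A}_k$ be the arrangement in $\K^{2k+4}$ formed by $H_\infty=\{z_0=0\}$, by the factors of $F(v_1,w_1),\ldots,F(v_k,w_k)$, and by the hyperplanes
$$
\alpha_H=iz_0 \qquad (H \in \B,\ 0 \le i<m_{121}(H)).
$$
It is essential, and its Ziegler restriction onto $H_\infty$ is $(\A_k,m_{121})$.

For a large prime $p$, the value of $\chi(\widetilde{\A}_k;t)/(t-1)$ at $t=p$ counts the points over $\mathbb{F}_p$ of the complement in the chart $z_0=1$, see \cite{At}. Fix $(z_1,z_2,z_3)$ outside $\B_0$. Then $0$ and the elements $\lambda z_j$ $(\lambda \in \Lambda)$ are pairwise distinct. The seven vertical and four horizontal lines of $F=0$ leave $(p-7)(p-4)$ points of the $(v,w)$-plane. Each line $v=jw$ meets these lines in eight points, and the three lines $v=jw$ meet each other only at the origin. So $F \neq 0$ at exactly
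$$
(p-7)(p-4)-3(p-8)=q(p)
$$
points. Hence $\chi(\widetilde{\A}_k;t)=\chi(\widetilde{\A}_0;t)\,q(t)^k$.

Thus $b^0_{2k+3}(\widetilde{\A}_k)$ and $\sum_ib_i^0(\widetilde{\A}_k)$ are constant multiples of $q(0)^k=52^k$ and $q(-1)^k=67^k$. On the other hand, Theorem \ref{family} gives
$$
b_{2k+3}(\A_k,m_{121}) \ge e_k(0) \ge 54^k, \qquad
\sum_ib_i(\A_k,m_{121}) \ge e_k(-1) \ge 69^k.
$$
It remains to take $k$ large. \owari

\section{Examples and problems}

\begin{example}
The multiarrangement $z^ay^2(y-z)^2$ has exponents $(3,3)$ for $a=2$, and $(a,4)$ for $a \ge 3$, see \cite{W}. So $\beta_2=3-t$, and $\beta_a=4-t$ for $a \ge 3$. By Theorem \ref{product}, the multiarrangement $z^2\prod_{i=1}^ry_i^2(y_i-z)^2$ has
$$
\psi=(3-t)(4-t)^r-(3-t)^r.
$$
For $r=2$ the Betti numbers are $1,10,34,39$. The value $b_2=34$ agrees with Theorem \ref{ATWthm} (2), since the two triple points contribute $9$ each and the four double points $4$ each.
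\end{example}

\begin{example}
The Betti numbers are not monotone in the multiplicity. By Theorem \ref{family}, raising the multiplicity of $H_0$ in $\A_k$ from $121$ to $122$ lowers the top Betti number from at least $54^k$ to $122\,\nu_0 \cdot 52^k$ when $k$ is large.
\end{example}

\begin{rem}
We always have $b_i(\A,m) \ge 0$ for $i \le 3$, by the kind of argument used in the tame case \cite{A1}. The local-global formula of \cite{ATW} reduces the claim to the top Betti number of an essential multiarrangement of rank $i$. For a general linear form $\eta$, contraction with $d\eta$ makes $D^\bullet(\A,m)$ a complex whose homology has finite length and whose Euler characteristic is $b_i$. In rank at most three, $D^p(\A,m)$ has depth at least $p$. So the homology is concentrated in order zero by the acyclicity lemma \cite{PS}.
\end{rem}

The following questions remain open.

\begin{problem}
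(1)\,\,Find the least $i$ for which $b_i(\A,m)$ can be negative. It lies between $4$ and $1605$.

(2)\,\,Are the Betti numbers nonnegative when $\A$ is a graphic arrangement, or when $m$ is constant?
\end{problem}

\end{document}
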